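\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{\textbf{On the order of zero-curvature representations of scalar evolution equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every irreducible zero-curvature representation of a scalar evolution equation, with values in a simple Lie algebra and with an essential parameter, has a gauge in which its spatial matrix contains no derivatives beyond $u_{xxx}$. This bound is sharp and does not depend on the order of the equation or on the algebra. We also obtain a formula for the exact number of derivatives required, and find all irreducible representations of the Chou--Qu equation in simple Lie algebras.
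\end{abstract}

\section{Introduction}

In his study \cite{Sak03} of the Chou--Qu equation \cite{CQ}
\begin{equation}
u_t=\tfrac12\left((u_{xx}+u)^{-2}\right)_x, \label{cq}
\end{equation}
Sakovich obtained a zero-curvature representation (ZCR)
\begin{equation}
D_tX=D_xT-[X,T] \label{zcr}
\end{equation}
with an essential parameter $\alpha$ and with
\begin{equation}
X=\begin{pmatrix}
-\alpha u & \frac{\ii}{2}\exp(2\alpha u_x)\\[2pt]
\frac{\ii}{2}\exp(-2\alpha u_x) & \alpha u
\end{pmatrix}. \label{sx}
\end{equation}
He also showed that the usual assumption $X=X(x,t,u)$ yields only trivial ZCRs of \eqref{cq}. How many derivatives, then, must be admitted into $X$ if no Lax pair is to be missed? We answer this question for all equations
\begin{equation}
u_t=F(x,t,u_0,u_1,\dots,u_n),\quad \partial F/\partial u_n\neq0,\quad n\ge2, \label{evo}
\end{equation}
where $u_j=\partial^ju/\partial x^j$. The \emph{order} of a ZCR is the least $p\ge0$ such that $X=X(x,t,u_0,\dots,u_p)$ in some gauge. By a \emph{Lax pair} we mean an irreducible ZCR with values in a simple Lie algebra and with an essential parameter.

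The closest earlier results are due to Igonin and Manno \cite{IM1,IM2}. For the equations $u_t=u_{2q+1}+f(x,t,u_0,\dots,u_{2q-1})$ with $q=1,2,3$, they proved that the Lie algebras which classify ZCRs of order at most $p$ change only by central extensions once $p$ exceeds $0,1,3$, respectively. They have a similar result for the Krichever--Novikov equation. Marvan \cite{Mar02} classified the second-order equations with irreducible $\mathfrak{sl}_2$-valued ZCRs. We know of no earlier bound for the whole class \eqref{evo}.

Our main result is that \emph{every Lax pair of \eqref{evo} has the order}
\begin{equation}
p=\max\{0,\ \mu-\lfloor n/2\rfloor\},\qquad\text{\emph{and}}\qquad p\le3. \label{main}
\end{equation}
Here $\mu$ is the least non-negative integer such that the adjoint linearization of $F$,
\begin{equation}
\mathcal E=\sum_{i=0}^n(-D_x)^i\left(w\,\partial F/\partial u_i\right)\quad\text{with arbitrary }w(x), \label{adj}
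\end{equation}
contains no $u_j$ with $j>2\mu$.

In Section~\ref{s2}, we establish the necessary properties of the characteristic matrix. In Sections~\ref{s3} and~\ref{s4}, we prove the two parts of \eqref{main}. In Section~\ref{s5}, we show that the order $3$ is attained, and that ZCRs without a parameter can have arbitrarily high order. In Section~\ref{s6}, we prove that \eqref{sx} exhausts the irreducible ZCRs of \eqref{cq}, in all orders and all simple Lie algebras. Section~\ref{s7} discusses the scope of the results.

\section{Characteristic matrix\label{s2}}

\subsection{Order of a ZCR\label{s21}}

All our considerations are local, and all functions are complex analytic in finitely many variables. The matrices $X$ and $T$ take values in a matrix Lie algebra $\g$. In the gauge transformations
\[
X\mapsto GXG^{-1}+(D_xG)G^{-1},\quad T\mapsto GTG^{-1}+(D_tG)G^{-1},
\]
the function $G(x,t,u_0,u_1,\dots)$ takes values in the corresponding group. We allow $X$, $T$ and $G$, but not $F$, to depend on a parameter $\lambda$. We write
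\[
\partial_j=\partial/\partial u_j,\quad F_i=\partial_iF,\quad F_{ij}=\partial_i\partial_jF,
\]
\[
\nabla=D_x-\ad X,\quad \nabla_t=D_t-\ad T,
\]
and denote by $\ord Z$ the largest $j$ with $\partial_jZ\neq0$. The operators $\nabla$ and $\nabla_t$ commute, by \eqref{zcr}.

Let $\ord X\le p$, where $p\ge0$. Define the matrices $\theta_j$ by
\begin{equation}
\theta_j=0\quad(j\ge p),\qquad \theta_{j-1}=\partial_jX-\nabla\theta_j\quad(j\ge0). \label{th}
\end{equation}
Then $C=\theta_{-1}=\sum_j(-\nabla)^j\partial_jX$ is the characteristic matrix of Marvan \cite{Mar93} and Sakovich \cite{Sak95}. It is known to satisfy
\begin{equation}
\nabla_tC+\sum_{i=0}^n(-\nabla)^i(F_iC)=0; \label{det}
\end{equation}
see \cite{Mar93} or \cite[Proposition~1]{Mar02}.

With the convention $\partial_{-1}=0$, the recursion \eqref{th} means that
\begin{equation}
[\partial_j-\theta_j,\,D_x-X]=\partial_{j-1}-\theta_{j-1},\quad j\ge0. \label{com0}
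\end{equation}
Hence the derivations $\Delta_j=\partial_j-\ad\theta_j$ obey
\begin{equation}
[\Delta_j,\nabla]=\Delta_{j-1}\quad(j\ge0),\qquad\Delta_{-1}=-\ad C. \label{com}
\end{equation}
A gauge transformation conjugates $D_x-X$ by $G$, and $G$ commutes with $\partial_j$ for large $j$. By descending induction in \eqref{com0}, it conjugates every $\partial_j-\theta_j$. Thus $C$ and all the $\Delta_jC$ are transformed by conjugation.

Let $\xi$ be a constant indeterminate. For a matrix $Z$ and a scalar $f$, put
\[
Z'=\sum_{j\ge0}\xi^j\Delta_jZ,\qquad f'=\sum_{j\ge0}\xi^j\partial_jf .
\]
The prime obeys the Leibniz rule, and \eqref{com} gives
\begin{equation}
(\nabla^iZ)'=(\xi+\nabla)^iZ'+O(\xi^{i-1}), \label{pr}
\end{equation}
where $O(\xi^r)$ stands for a polynomial in $\xi$ of degree at most $r$.

The polynomial $C'$ has a symmetry, which is a matrix version of the Helmholtz condition for variational derivatives. To obtain it, consider the matrices $\Omega_{ij}=-[\partial_i-\theta_i,\partial_j-\theta_j]$ with $i,j\ge-1$. Only finitely many of them are nonzero, and $\Omega_{i,-1}=-\Omega_{-1,i}=\Delta_iC$. The Jacobi identity and \eqref{com0} give
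\[
\nabla\Omega_{ij}+\Omega_{i-1,j}+\Omega_{i,j-1}=0,\quad i,j\ge0.
\]
We apply $\xi^i(-\xi-\nabla)^j$ and sum over $i,j\ge0$. All terms without the index $-1$ cancel, leaving
\[
\sum_{i\ge0}\xi^i\Delta_iC=\sum_{j\ge0}(-\xi-\nabla)^j\Delta_jC.
\]
So $C'$ is invariant under the substitution $\xi\mapsto-\xi-\nabla$. A nonzero invariant polynomial has even degree, and its leading term can be removed by subtracting an invariant polynomial $\xi^j(\xi+\nabla)^jH_j$.

Next, descending induction in \eqref{th} shows for $j<p$ that $\ord\theta_j\le2p-1-j$ and $\partial_{2p-1-j}\theta_j=(-1)^{p-1-j}\partial_p^2X$. Taking $j=-1$, we arrive at
\begin{equation}
C'=\sum_{j=0}^p\xi^j(\xi+\nabla)^jH_j,\qquad H_p=H:=(-1)^p\partial_p^2X. \label{sym}
\end{equation}

If $H\ne0$, the gauge invariant $\deg C'$ equals $2p$, so $p$ cannot be lowered. If $H=0$ and $p\ge1$, then $X$ is linear in $u_p$. In that case, as in \cite{Sak03,IM1}, a solution $G(x,t,u_0,\dots,u_{p-1})$ of $\partial_{p-1}G=-G\,\partial_pX$ removes $u_p$ from $X$. Consequently, \emph{for $p\ge1$, the order of the ZCR equals $p$ if and only if $H\neq0$.}

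If $C=0$, this reduction leads to $X=X(x,t)$. Solving $G_x=-GX$, we get $X=0$ and $T=T(t)$, and one more transformation removes $T$. So a ZCR with $C=0$ is gauge equivalent to zero.

\subsection{Cyclic basis\label{s22}}

Let $\K$ be the field of germs of meromorphic functions of $x,t,u_0,u_1,\dots$. Let $\K_\lambda$ be the field of such germs depending on $\lambda$ as well, with $\K_\lambda=\K$ if there is no parameter. Put
\[
V=\operatorname{span}_{\K}\{C,\nabla C,\nabla^2C,\dots\},\qquad d=\dim_\K V.
\]
Without a parameter, $d$ is the dimension of the cyclic basis of \cite{Sak95}. With a parameter, $d$ may be infinite, because our coefficients do not depend on $\lambda$. By \eqref{det}, $\nabla_tV\subset V$.

Consider any finite-dimensional space $W$ of matrix functions, over $\K$ or $\K_\lambda$, such that $\nabla W\subset W$. For large $j$, the operator $\Delta_j=\partial_j$ annihilates a basis of $W$ and therefore preserves $W$. Descending induction in \eqref{com}, together with $\ad(\nabla Z)=[\nabla,\ad Z]$, gives
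\begin{equation}
\Delta_jW\subset W\quad(j\ge-1),\qquad[V,W]\subset W. \label{inv}
\end{equation}
In particular, $V$ is a Lie algebra over $\K$ whenever $d<\infty$.

From now on, the word \emph{irreducible} means that $\g$ is simple and that on no open set is the ZCR gauge equivalent to one with values in a proper subalgebra. If a parameter is present, we require this for at least one of its values. The parameter is \emph{essential} if on no open set can a gauge transformation make $X$ and $T$ independent of it. We need three facts.

First, \emph{a ZCR with values in a simple $\g$ is irreducible if and only if $V$ spans $\g\otimes\K_\lambda$.} By analyticity, it suffices to prove this without a parameter. If the ZCR is reducible, then $d<\dim\g$, because the $\nabla^jC$ are transformed by conjugation. If $d=0$, the ZCR is equivalent to zero. For $0<d<\dim\g$, we use the standard holonomy argument. Near a generic point, $V$ is a subbundle of the trivial bundle with fibre $\g$ over a finite-dimensional jet space. It is invariant under
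\[
\Delta_j,\qquad\nabla-\sum_{j\ge0}u_{j+1}\Delta_j,\qquad\nabla_t-\sum_{j\ge0}(D_x^jF)\Delta_j,
\]
which are the covariant derivatives of a $\g$-valued connection along the coordinates $u_j$, $x$ and $t$. Parallel transport along the rays from our point gives a gauge in which the fibre of $V$ is a constant subspace $V_0\subset\g$. In this gauge, $X$ and $T$ normalize $V_0$. The normalizer is a proper subalgebra, since $V_0$ is not an ideal, and so the ZCR is reducible.

Second, for an irreducible ZCR, \eqref{inv} shows that every $\nabla$-invariant subspace of $\g\otimes\K_\lambda$ over $\K_\lambda$ is an ideal. Such a subspace is therefore zero or the whole algebra. In particular,
\begin{equation}
\nabla Z\in\K_\lambda Z\quad\Longrightarrow\quad Z=0. \label{line}
\end{equation}

Third, for an irreducible ZCR,
\begin{equation}
d=\dim\g\ \text{ without a parameter},\qquad d=\infty\ \text{ for a Lax pair}. \label{dim}
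\end{equation}
Only the second equality remains to be proved. Suppose that $d<\infty$. The radical of the Lie algebra $V$ spans a solvable ideal of $\g\otimes\K_\lambda$, so it vanishes, and $V$ is semisimple. The $\K$-linear map $Z\mapsto\partial_\lambda Z$ extends to a $1$-cocycle of $V\otimes_\K\K_\lambda$ with values in the finite-dimensional module $\g\otimes\K_\lambda$. By Whitehead's lemma, there is $Y\in\g\otimes\K_\lambda$ such that $\partial_\lambda Z=[Y,Z]$ for all $Z\in V$. Applying this identity to both $Z$ and $\nabla Z$, we get $[\partial_\lambda X-\nabla Y,Z]=0$. The same argument works for $\nabla_t$. Since $\g$ has no centre,
\[
\partial_\lambda X=\nabla Y,\qquad\partial_\lambda T=\nabla_tY.
\]
This is the known condition of removability (cf.\ \cite{Mar10}): near a point where $Y$ is analytic, a solution of $\partial_\lambda G=-GY$ makes $X$ and $T$ independent of $\lambda$. Hence $d<\infty$ is impossible for a Lax pair.

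\section{Formula for the order\label{s3}}

We begin with the number $\mu$. The expression \eqref{adj} satisfies $\mathcal E'=Qw$, where
\[
Q=\sum_{i,j=0}^n\xi^j\eta^i\circ F_{ij},\qquad\eta=-\xi-D_x.
\]
For $i\ge j$, the polynomial $\xi^i\eta^j+\xi^j\eta^i$ is a linear combination of the products $(\xi\eta)^{j+r}(\xi+\eta)^{i-j-2r}$ with $0\le2r\le i-j$. The two exponents add up to at most $i\le n$. Since $F_{ij}=F_{ji}$, it follows that
\begin{equation}
Q=\sum_{j=0}^n\xi^j(\xi+D_x)^j\circ q_j, \label{q}
\end{equation}
where $q_j$ is a differential operator over $\K$ of order at most $n-j$. Thus $\mu\le n$. Unless $Q=0$, the leading term of $Q$ is $\xi^{2\mu}q_\mu$. We let these operators act on matrices, with $\nabla$ in place of $D_x$.

Now we apply the prime to \eqref{det}, much as one linearizes the equation for characteristics of conservation laws in the symmetry approach \cite{MSS}. Let $\ord X\le p$. From $\nabla T=D_tX$ we have $\ord T\le n+p-1$. For $j\ge n+p$, we also have $\Delta_j=\partial_j$, and $\partial_jD_x^iF=0$ when $i<p$. Therefore
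\[
\Delta_j\nabla_tC=\nabla_t\Delta_jC+\sum_{i\ge0}(\partial_jD_x^iF)\,\Delta_iC,\quad j\ge n+p.
\]
Together with \eqref{pr}, this turns \eqref{det} into
\begin{align}
-QC&=\nabla_tC'+\sum_{i=0}^{2p}\left((\xi+D_x)^iF'\right)\Delta_iC\nonumber\\
&\quad+\sum_{i=0}^n(-\xi-\nabla)^i(F_iC')+O(\xi^{n+p-1}). \label{lin}
\end{align}
In particular, for any $\g$ and any $p\ge0$,
\begin{equation}
QC=O(\xi^{2p+n}). \label{deg}
\end{equation}

Let $p\ge1$. On the right-hand side of \eqref{lin}, the coefficient of $\xi^{2p+n}$ is $(1+(-1)^n)F_nH$. For odd $n$ it vanishes, and the two sums contribute
\[
(2pD_xF_n+F_{n-1})H+F_n\Delta_{2p-1}C
\]
and
\[
F_{n-1}H-n\nabla(F_nH)-F_n\Delta_{2p-1}C
\]
to the next coefficient. Setting $m=p+\lfloor n/2\rfloor$, we obtain
\begin{equation}
QC=\xi^{2m}R+O(\xi^{2m-1}), \label{top}
\end{equation}
where
\begin{equation}
R=\begin{cases}
-2F_nH, & n\text{ even},\\
nF_n\nabla H+\left((n-2p)D_xF_n-2F_{n-1}\right)H, & n\text{ odd}.
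\end{cases} \label{r}
\end{equation}

Suppose that the ZCR is irreducible and that its order is exactly $p\ge1$. Then $H\ne0$, and $R\neq0$ by \eqref{line}. Comparing \eqref{top} with \eqref{q}, we find $\mu\ge m$. Hence \emph{every irreducible ZCR has the order}
\begin{equation}
p\le\max\{0,\ \mu-\lfloor n/2\rfloor\}\le\lceil n/2\rceil. \label{ineq}
\end{equation}
Moreover, for $p\ge1$ there are only two possibilities:
\begin{align}
&\mu>m,\quad q_\mu C=0,\quad\text{and so}\quad d\le n-\mu<n-m; \label{alt1}\\
&\mu=m,\quad q_mC=R. \label{alt2}
\end{align}

For a Lax pair, \eqref{dim} excludes \eqref{alt1}. If a Lax pair has order $0$, then $2\mu\le n$, since otherwise \eqref{deg} would again give $q_\mu C=0$. This proves the formula in \eqref{main}.

\section{Upper bound\label{s4}}

The bound \eqref{ineq} grows with $n$. To remove this dependence, we show that for $p\ge4$ the relation \eqref{alt2} is compatible with the symmetry \eqref{sym} only if $d$ is small.

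Let $k\le n-m$ be the order of the operator $q_m$. Dividing \eqref{alt2} by the leading coefficient of $q_m$, we get
\begin{equation}
\sum_{i=0}^ka_i\nabla^iC=b_1\nabla H+b_0H,\qquad a_k=1, \label{rel}
\end{equation}
with coefficients in $\K$. Here $b_1=0$ for even $n$, and $b_1\neq0$ for odd $n$. Introduce the spaces
\[
U_j=\operatorname{span}_\K\{C,\dots,\nabla^{k-1}C;\ H,\dots,\nabla^jH\}.
\]
Let $j\ge1$, or $j\ge0$ if $b_1=0$. Then $U_j$ contains $\nabla^kC$, and $\nabla U_j\subset U_{j+1}$. If $U_j$ also contains $\nabla^{j+1}H$, then it is $\nabla$-invariant and contains $V$. Thus
\begin{equation}
\nabla^{j+1}H\in U_j\quad\Longrightarrow\quad d\le k+j+1. \label{stop}
\end{equation}
The prime of \eqref{rel} is
\begin{align}
\sum_{i=0}^ka_i(\xi+\nabla)^iC'&=b_1'\nabla H+b_0'H-\sum_{i<k}a_i'\nabla^iC\nonumber\\
&\quad+b_1(\xi+\nabla)H'+b_0H'+O\left(\xi^{\max\{k-1,0\}}\right). \label{rel1}
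\end{align}
Note that $\deg H'\le p$, because $\ord H\le p$. We put $s=p+k$. The left-hand side of \eqref{rel1} has degree $p+s$, and by \eqref{sym} its term with $i=k$ is
\begin{equation}
\xi^p(\xi+\nabla)^sH+\xi^{p-1}(\xi+\nabla)^{s-1}H_{p-1}+O(\xi^{p+s-4}). \label{lead}
\end{equation}

\subsection{Equations of even order}

Let $b_1=0$. Here it is enough to assume $p\ge2$. The coefficient of $\xi^{p+s-1}$ on the right-hand side of \eqref{rel1} lies in $U_0$. On the left-hand side, it equals $s\nabla H$ plus a multiple of $H$. So $\nabla H\in U_0$, and \eqref{stop} gives
\begin{equation}
d\le k+1. \label{even}
\end{equation}
This argument uses only the matrix $X$ and the relation \eqref{rel}.

\subsection{Equations of odd order}

Let $b_1\neq0$ and $p\ge4$. Assume first that $s\ge5$. Then $p+s-3\ge p+2$, so the coefficients of $\xi^{p+s-2}$ and $\xi^{p+s-3}$ on the right-hand side of \eqref{rel1} lie in $U_1$. On the left-hand side, the terms with $i<k$ contribute to the first of these coefficients a combination of $H$ and $\nabla H$. To the second they contribute a combination of $H$, $\nabla H$, $\nabla^2H$ and $H_{p-1}$. From \eqref{lead} we obtain, successively,
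\[
\binom s2\nabla^2H+H_{p-1}\in U_1,\qquad\binom s3\nabla^3H+(s-1)\nabla H_{p-1}\in U_2.
\]
Elimination of $H_{p-1}$ leaves
\[
\tfrac16s(s-1)(2s-1)\,\nabla^3H\in U_2,
\]
and \eqref{stop} gives $d\le k+3$.

The remaining case is $p=4$, $k=0$. Put $K_j=\Delta_jH$, so that $K_j=0$ for $j>4$. The relation \eqref{rel1} reads
\begin{equation}
\Delta_jC\equiv b_1(K_{j-1}+\nabla K_j)+b_0K_j\pmod{U_1},\quad j\ge1, \label{e1}
\end{equation}
while \eqref{sym} gives
\begin{equation}
\begin{aligned}
\Delta_6C&=6\nabla^2H+H_3, & \Delta_5C&=4\nabla^3H+3\nabla H_3,\\
\Delta_4C&=\nabla^4H+3\nabla^2H_3+H_2,\quad & \Delta_3C&=\nabla^3H_3+2\nabla H_2.
\end{aligned} \label{e2}
\end{equation}
For $j=6$ we get $H_3\equiv-6\nabla^2H\pmod{U_1}$. For $j=5$ we then get
\[
K_4=\sum_{i=0}^3c_i\nabla^iH,\qquad c_i\in\K,\quad c_3=-14/b_1.
\]
We apply the prime to this equality. Since $K_4=\partial_4H$, we have $\deg K_4'\le4$, and the coefficients of $\xi^6$ and $\xi^5$ give
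\begin{align*}
&c_3(K_3+3\nabla K_4)+c_2K_4\in U_3,\\
&c_3(K_2+3\nabla K_3+3\nabla^2K_4)+c_2(K_3+2\nabla K_4)+c_1K_4\in U_3.
\end{align*}
Hence $K_3\equiv-3c_3\nabla^4H\pmod{U_3}$ and $K_2\equiv6c_3\nabla^5H\pmod{U_4}$. By \eqref{e1},
\[
\Delta_4C\equiv28\nabla^4H\pmod{U_3},\qquad\Delta_3C\equiv-42\nabla^5H\pmod{U_4},
\]
so that $\Delta_3C-2\nabla\Delta_4C\equiv-98\nabla^5H\pmod{U_4}$. On the other hand, \eqref{e2} yields
\[
\Delta_3C-2\nabla\Delta_4C=-2\nabla^5H-5\nabla^3H_3\equiv28\nabla^5H\pmod{U_4}.
\]
Therefore $\nabla^5H\in U_4$, and $d\le5$.

In every case, including \eqref{alt1}, the assumption $p\ge4$ has led to $d<\infty$. In view of \eqref{dim}, \emph{the order of a Lax pair is at most $3$}, and \eqref{main} is proved.

Without a parameter, we have $d=\dim\g$. No simple Lie algebra has dimension $4$ or $5$, so all the cases give $d\le n-m+3$. Thus, \emph{an irreducible ZCR of order $p\ge4$ can exist only if}
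\begin{equation}
n\ge2p+2\dim\g-7. \label{gap}
\end{equation}

\section{Sharpness of the bounds\label{s5}}

\subsection{Lax pairs of orders two and three}

The orders $0$ and $1$ are realized by the standard Lax pair of the modified Korteweg--de~Vries equation (mKdV) and by \eqref{sx}. For the other two orders, consider
\begin{equation}
u_t=u_3^{-1/2},\qquad u_t=u_5^{-2/3}. \label{ex}
\end{equation}
The higher symmetries of these equations were studied in \cite{EE}. Let $\nu=2$ for the first equation and $\nu=3$ for the second, and put $v=u_{2\nu-1}$ and $f=v^{(1-\nu)/\nu}$. Then \eqref{ex} implies $v_t=D_x^{2\nu-1}f$. This is the Harry Dym equation or its fifth-order analogue \cite{QL}, and it is the compatibility condition of the known linear problem
\begin{align*}
\psi_{xx}&=\lambda v\psi, & \psi_t&=\lambda(f_x\psi-2f\psi_x) && (\nu=2),\\
\psi_{xxx}&=\lambda v\psi, & \psi_t&=\lambda(f_{xx}\psi-3f_x\psi_x+6f\psi_{xx}) && (\nu=3).
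\end{align*}
In matrix form, we have $\mathfrak{sl}_\nu$-valued ZCRs of \eqref{ex} with
\[
X=J+\lambda vE_{\nu1},\qquad J=\sum_iE_{i,i+1},
\]
where $E_{ij}$ are the matrix units. Let $e$ be the transpose of $J$, and let $h=E_{11}-E_{\nu\nu}$. Then
\begin{equation}
\nabla e=-h,\qquad\nabla h=(4-\nu)J-2\lambda vE_{\nu1}. \label{eh}
\end{equation}
For $\nu=2$, we have $\nabla^2E_{21}=-2J+2\lambda ve$. For $\nu=3$, repeated application of $\nabla$ to $E_{31}$ gives
\[
E_{32}-E_{21},\quad\operatorname{diag}(1,-2,1),\quad3E_{12}-3E_{23},\quad6E_{13}-3\lambda ve.
\]
In both cases $\nabla E_{1\nu}=\lambda vh$, and one more step yields
\[
C=-\lambda\nabla^{2\nu-1}E_{\nu1}=(-1)^{\nu+1}\nu\lambda^2\left(u_{2\nu}\,e-\nu u_{2\nu-1}\,h\right).
\]

The gauge invariant $\tr C^2=2\nu^4\lambda^4v^2$ shows that $\lambda$ is essential. For fixed $\lambda\ne0$, the Lie algebra $V$ is invariant under $\partial_{2\nu}$ and $\partial_{2\nu-1}$, by \eqref{inv}. So it contains $e$ and then, by \eqref{eh}, also $E_{\nu1}$ and $J$. These matrices generate $\mathfrak{sl}_\nu$, and therefore the ZCR is irreducible. Finally, $\deg C'=2\nu$. Thus \emph{the equations \eqref{ex} have Lax pairs of orders exactly $2$ and $3$.}

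These equations have no nontrivial ZCRs of lower order. Indeed, take any $\g$ and any $X$ with $\ord X<\nu$. Since $n=2\nu-1$, the estimate \eqref{deg} shows that the coefficient of $\xi^{2n}$ in $QC$ vanishes. This coefficient is $-F_{nn}C$, so $C=0$, and the ZCR is gauge equivalent to zero.

\subsection{ZCRs without a parameter}

Every complex simple Lie algebra $\g$ is generated by two elements \cite{Kur}, say $A$ and $B$. Take any $p\ge2$ and put $X=A+u_p^2B$. By \eqref{inv}, whose proof involves $X$ only, $V$ contains $\Delta_{2p}C=\pm2B$. If a constant matrix $Z$ lies in $V$, then so do $\nabla Z=-[A,Z]-u_p^2[B,Z]$ and $\partial_p\nabla Z$. Hence the constant elements of $V$ form a nonzero ideal of $\g$, and $d=\dim\g$.

We construct an equation for this $X$ by the method of cyclic bases \cite{Sak03,Sak95}. The closure equation
\[
\nabla^dC=\sum_{i<d}c_i\nabla^iC
\]
has $\ord c_i\le2p+d$. Applying $\partial_{2p+d}$, we get $H=\sum_{i<d}(\partial_{2p+d}c_i)\nabla^iC$. By \eqref{even}, the last coefficient here cannot vanish, so $\ord c_{d-1}=2p+d$. Define
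\[
s_{d-1}=1,\qquad s_{i-1}=-D_xs_i-c_i\quad(1\le i<d),\qquad F=D_xs_0+c_0.
\]
Then $\nabla\sum_is_i\nabla^iC=FC$, and it follows from \eqref{th} that
\[
T=\sum_{i<d}s_i\nabla^iC+\sum_{j\ge0}(D_x^jF)\,\theta_j
\]
satisfies \eqref{zcr} for the equation $u_t=F$. We have $\ord s_{d-2}=2p+d$, and each further step raises the order by one.

So, \emph{for every simple $\g$ and every $p\ge2$, some equation of order $n=2p+2\dim\g-1$ has an irreducible ZCR of order $p$.} Only the additive constant in \eqref{gap} can possibly be improved.

\section{ZCRs of the Chou--Qu equation\label{s6}}

\subsection{Reduction to commutation relations}

Take any irreducible ZCR of \eqref{cq}, without a parameter, and put $\rho=u_2+u_0$. We have $\mathcal E=(D_x^2+1)(\rho^{-3}w_x)$, so $\mu=2$ and $q_2=-3\rho^{-4}D_x$. By \eqref{ineq}, we may assume $\ord X\le1$. Since $F_3=-\rho^{-3}$ and $F_2=D_xF_3$, the relations \eqref{top} and \eqref{r} with $p=1$ give $\nabla(C-\rho H)=0$. Using \eqref{line}, and then the coefficient of $\xi$ in \eqref{sym}, we find
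\begin{equation}
C=\rho H,\qquad\nabla H=\rho\,\partial_1H,\qquad H=-\partial_1^2X. \label{c1}
\end{equation}

It follows that $FC=\nabla(\rho^{-1}H)-\partial_1H$. Therefore \eqref{zcr} takes the form
\[
\nabla S=\partial_tX+\partial_1^3X,\qquad S=T-F\partial_1X-\rho^{-1}H,
\]
which forces $S=S(x,t,u_0)$. A gauge transformation $G(x,t,u_0)$ with $G_t=-GS$ makes $S=0$, so that $(\partial_t+\partial_1^3)X=0$. The first relation in \eqref{c1}, written out, is
\[
\partial_0X-\partial_x\partial_1X-u_1\partial_0\partial_1X+u_0\partial_1^2X+[X,\partial_1X]=0.
\]
Applying $\partial_t+\partial_1^3$ to it, we get $\partial_0\partial_1^3X=[\partial_1X,\partial_1^3X]$, that is, $\Delta_0\Delta_1H=0$. Since $[\Delta_1,\Delta_0]=\ad H$, we also have $\Delta_1\Delta_0H=0$.

Now put
\[
\Delta_\pm=\Delta_1\pm\ii\Delta_0,\quad\Gamma=\nabla-\rho\Delta_1,\quad B=-2\ii H,\quad A=\ad B.
\]
From \eqref{com} and \eqref{c1},
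\[
[\Delta_+,\Delta_-]=A,\qquad[\Gamma,\Delta_\pm]=\pm\ii\Delta_\pm,\qquad\Gamma B=0.
\]
We have just shown that $\Delta_+^2B=\Delta_-^2B$, and applying $\Gamma$ shows that both sides vanish. With $P=\Delta_+B$, $N=\Delta_-B$ and $K=\Delta_-P$, this gives
\begin{equation}
\begin{aligned}
&\Delta_+P=0,\quad\Delta_+N=K,\quad\Delta_+K=AP,\\
&\Delta_-N=0,\quad\Delta_-P=K,\quad\Delta_-K=-AN.
\end{aligned} \label{tab}
\end{equation}
Hence $AK=[\Delta_+,\Delta_-]K=-2AK$, so $AK=0$. Applying $\Delta_\pm$ to $AK=0$, we obtain
\begin{equation}
[K,P]=A^2P,\qquad[K,N]=-A^2N. \label{k}
\end{equation}
Applying $\Delta_\pm$ to \eqref{k}, and writing $M=[P,N]$, we obtain
\begin{equation}
[P,AP]=0,\qquad[N,AN]=0,\qquad AM=0. \label{pp}
\end{equation}
Finally, applying $\Delta_\pm$ to $AM=0$, we obtain
\begin{equation}
[M,P]=-A^3P,\qquad[M,N]=-A^3N. \label{m}
\end{equation}

\subsection{Solution of the relations}

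The Lie algebra generated over $\K$ by $B,K,P,N$ is nonzero and invariant under $\Delta_\pm$ and $\Gamma$. It is therefore invariant under $\nabla$, and so equals $\g\otimes\K$. The elements $P_j=A^jP$ and $N_j=(-A)^jN$ generate a subalgebra normalized by $B$ and $K$. This subalgebra is an ideal, and it is nonzero because $B$ and $K$ commute. So the $P_j$ and $N_j$ already generate $\g\otimes\K$.

Consider the linear map $y^iz^j\mapsto[P_i,P_j]$ on polynomials in two variables. Its kernel contains all symmetric polynomials, and it contains $y-z$ by \eqref{pp}. The derivations $A$ and $\ad K$ show that the kernel is stable under multiplication by $y+z$ and $y^2+z^2$. Hence it contains all antisymmetric polynomials too. Thus $[P_i,P_j]=0$, and likewise $[N_i,N_j]=0$.

Next, we show that $M_{ij}=[P_i,N_j]$ depends only on $r=i+j$, and we denote it by $M_r$. For $r\le1$ this follows from $AM=0$. Assume it for $r$ and $r+1$. Then $AM_r=0$, and the Jacobi identity gives $[M_r,P]=[M,P_r]$ and $[M_r,N]=[M,N_r]$. By \eqref{m},
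\begin{equation}
[M_r,P_j]=-P_{r+j+3},\qquad[M_r,N_j]=N_{r+j+3}. \label{mr}
\end{equation}
So $[K,M_r]$ commutes with all the generators and must vanish. For $i+j=r$, the equalities $[K,M_{ij}]=0$ and $A^2M_{ij}=0$ read
\[
M_{i+2,j}=M_{i,j+2},\qquad M_{i+2,j}-2M_{i+1,j+1}+M_{i,j+2}=0,
\]
which proves the assertion for $r+2$.

By \eqref{mr}, each $[M_i,M_j]$ is central and hence zero. Thus the $P_j,N_j,M_j$ span $\g\otimes\K$. On these elements, the shift $\sigma$ of the index by one satisfies $[\sigma Y,Z]=[Y,\sigma Z]=\sigma[Y,Z]$. Since the centre is zero, $\sigma$ extends to a well-defined linear operator. It commutes with the adjoint representation, which is absolutely irreducible, so $\sigma$ is a scalar $a\in\K$. Consequently $\g\cong\mathfrak{sl}_2$, $a\neq0$, $K=aB$, and $B,P,N$ form a basis with
\begin{equation}
[B,P]=aP,\qquad[B,N]=-aN,\qquad[P,N]=-a^2B. \label{sl2}
\end{equation}
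From \eqref{tab},
\begin{equation}
\nabla B=\tfrac12\rho(P+N),\quad\nabla P=\ii P+\tfrac12a\rho B,\quad\nabla N=-\ii N+\tfrac12a\rho B. \label{fr}
\end{equation}
Both $\nabla B$ and $\partial_tB=-\Delta_1^3B=-\frac14A(P-N)$ lie in the image of $\ad B$. Therefore $D_x$ and $\partial_t$ annihilate $\tr A^2=2a^2$, and $a$ is a constant.

If two ZCRs have the same $a$, then by \eqref{sl2} a gauge transformation identifies their bases $B,P,N$ near a generic point. Their matrices $X$ then coincide by \eqref{fr}, and their matrices $T$ coincide by \eqref{line}. For $\alpha\ne0$, the ZCR with the matrix \eqref{sx} has a three-dimensional cyclic basis \cite{Sak03}, so it is irreducible. It has $K=2\partial_1^2B=8\alpha^2B$, and thus realizes every value $a=8\alpha^2\neq0$.

We conclude that \emph{every irreducible ZCR of the Chou--Qu equation has $\g\cong\mathfrak{sl}_2$ and is gauge equivalent, near a generic point, to the ZCR with the matrix \eqref{sx} for some $\alpha\ne0$.} The value of $\alpha^2$ is uniquely determined.

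\section{Conclusion\label{s7}}

We end with several comments on \eqref{main}.

A search for Lax pairs of any scalar evolution equation may start from $X=X(\lambda,x,t,u,u_x,u_{xx},u_{xxx})$ without loss of generality, and \eqref{adj} tells in advance which of these derivatives are needed. For third-order equations $p\le2$, with equality exactly when $F$ is nonlinear in $u_{xxx}$. For $u_t=u_{2q+1}+f(x,t,u_0,\dots,u_{2q-1})$, we get $p\le\min\{q-1,3\}$ for every $q$.

The inequality $\mu\le\lfloor n/2\rfloor+3$ is a necessary condition for the existence of a Lax pair, and it is checked by differentiation alone. Since $F_{nn}\neq0$ means $\mu=n$, an equation of order $n\ge7$ with a Lax pair is linear in $u_n$. Bilge \cite{Bil} obtained this quasilinearity from a different hypothesis, the existence of a higher conserved density.

The bound $p\le3$ needs both the simple algebra and the parameter. The conservation laws of the mKdV, multiplied by $\lambda$, are abelian ZCRs of unbounded order with an essential parameter, and Section~\ref{s5} provides irreducible ZCRs of unbounded order without one. We have not determined the best constant in \eqref{gap}, nor whether a Lax pair of order $3$ can take values in $\mathfrak{sl}_2$.

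\end{document}
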